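\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\eps}{\epsilon}
\newcommand{\1}{\mathbf{1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Sharp weak rates for non-smooth functionals of stochastic differential equations with irregular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the weak error of the Euler--Maruyama scheme with constant diffusion coefficient depends on the regularity of the drift and on the times observed by the functional. Let the drift be of linear growth and $s$-H\"older continuous, $0\le s\le1$, where $s=0$ means merely measurable. On any time horizon, the error for a measurable functional of the path on a set $S$ is at most $Ch^{s/2}|S^h|^{1/2}$, where $S^h$ is the $h$-neighbourhood of $S$. This bound is sharp, and a weighted version covers discontinuous drifts. For functionals of the whole path we find the worst-case error, up to constants, for every locally bounded drift. We also treat observation times that depend on the path. This gives every order below $(1+s)/2$ in total variation for exit times, exit positions and the maximum.
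\\
\textbf{2010 Mathematics Subject Classification}: 60H35, 65C05, 65C30\\
\textbf{Keywords}: Euler--Maruyama approximation, Irregular drift, Path-dependent functional, Total variation, Weak approximation
\end{abstract}

\section{Introduction}

Fix $T>0$, an invertible $d\times d$ matrix $\sigma$ and a Borel map $b:\br^d\to\br^d$. Consider
\begin{equation}\label{sde}
X_t=x_0+\int_0^tb(X_u)\,du+\sigma W_t,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion. A Monte Carlo evaluation of $\bE[f(X)]$, for a payoff $f:C[0,T]\to\br$, usually replaces $X$ by the Euler--Maruyama scheme
\begin{equation}\label{euler}
X^h_t=x_0+\int_0^tb(X^h_{\eta(u)})\,du+\sigma W_t,\qquad \eta(u)=h\lfloor u/h\rfloor,\quad 0<h\le1 .
\end{equation}
The bias $\bE[f(X)]-\bE[f(X^h)]$ dictates the step size and hence the cost of the method. For smooth $b$ and payoffs depending on $X_T$, it is of order $h$ \cite{TT,BT}. For irregular $b$ and non-smooth $f$ there are two lines of work.

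The first relies on Girsanov's theorem and admits any functional of the path. Ngo and Taguchi \cite[Theorem 2.6]{NT} proved the bound $Ch^{\frac\alpha2\wedge\frac14}$ under three assumptions: $b$ belongs to a class $\mathcal B(\alpha)$ of sums of H\"older and discontinuous functions, $b$ grows sub-linearly, and $f(x_0+\sigma W)\in L^r$ for some $r>2$. For linear growth they obtained convergence without a rate. Suo, Yuan and Zhang \cite{SYZ} used the method for bounded marginal payoffs under a condition of Sobolev type, and allowed linear growth when $T$ is small. See also \cite{BS}. This method gives no rate for a merely measurable drift.

The second line concerns a single date and relies on the smoothing of the heat kernel. Bencheikh and Jourdain \cite{BJ} obtained order $1/2$ in total variation for bounded measurable drift. For bounded $s$-H\"older drift, $0<s<1$, Fitoussi and Menozzi \cite{FM} obtained order $(1+s)/2$ for the densities, improving on Holland \cite{Ho}. Lebesgue drifts are treated in \cite{JM}, and higher orders for H\"older payoffs in \cite{JM2}.

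Our aim is to find the true size of the error for non-smooth functionals. The main estimate, Theorem \ref{main}, has the theorem of Ngo and Taguchi at one end and the single-date order $(1+s)/2$ at the other. It allows linear growth on any horizon and has no logarithmic loss, even for Lipschitz drift. We prove that it is sharp and that the exponent $\frac\alpha2\wedge\frac14$ is exact for general functionals. The estimate also shows that this slow rate occurs only for functionals that use a substantial part of the path. Barrier and lookback payoffs turn out not to be of that kind.

Section \ref{sec:main} contains the notation and the results. The proofs are in Section \ref{sec:proofs}.

\section{Main Results}\label{sec:main}
\subsection{Notations}

We say that $b$ is of \emph{linear growth} if $|b(x)|\le K(1+|x|)$. In that case \eqref{sde} has a weak solution, which is unique in law and Markovian. Let $P$ and $P^h$ be the laws of $X$ and $X^h$, and let $\|\cdot\|_p$ be the norm of $L^p(\pr)$. Points of $h\bN_0$ are \emph{grid points}, and the intervals $I_k=[kh,(k+1)h]$ are \emph{cells}.

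For $r\in(1,\infty]$ let $\|f\|_{r,h}$ be the norm of $f$ in $L^r(P+P^h)$. For a nonempty set $S\subset[0,T]$, let $\mathcal F_S$ be generated by the coordinates $w_t$, $t\in S$, and put
\begin{align*}
\Err_r(h,S)&=\sup\big\{|\bE[f(X)]-\bE[f(X^h)]|:\ f\text{ is $\mathcal F_S$-measurable},\ \|f\|_{r,h}\le1\big\},\\
S^h&=\{t>0:\operatorname{dist}(t,S)\le h\}.
\end{align*}
Thus $\Err_\infty$ is the total variation norm.

Under linear growth, $\|f\|_{r,h}$ is bounded uniformly in $h$ when $r<\infty$ and $|f(w)|\le Ce^{C\|w\|_\infty}$. If $b$ is locally bounded and $b(x)=o(|x|)$, the Girsanov densities have bounded moments of all orders \cite[Lemma 3.2]{NT}. Then $\|f\|_{r',h}\le C\|f(x_0+\sigma W)\|_r$ for $r'<r$, so our norm covers the integrability condition of \cite{NT}.

Let $p\in[2,\infty)$, $s\in[0,1]$ and $\beta\in[0,1/2)$. We write $b\in\mathcal R(p,s,\beta)$ if $b$ is of linear growth and for every $T'>0$ there is a constant $K_{T'}$ such that
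\begin{equation}\label{class}
\|b(x_0+\sigma W_t)-b(x_0+\sigma W_u)\|_p\le K_{T'}(t-u)^{s/2}t^{-\beta},\qquad 0\le u<t\le T'.
\end{equation}
A related condition appears in \cite{SYZ}. Every Borel function of linear growth lies in $\mathcal R(p,0,0)$, and every $s$-H\"older function lies in $\mathcal R(p,s,0)$, for all $p$.

We recall the classes of \cite{NT}. A function $\phi$ belongs to $\mathcal A$ if it is the $L^1_{loc}$ limit of $C^1$ functions $\phi_n$ such that, for some $K$ and all $n$, $x$ and $u>0$,
\begin{equation}\label{A}
|\phi(x)|+|\phi_n(x)|\le Ke^{K|x|},\qquad \int|\nabla\phi_n(x+y)|e^{-|y|^2/u}dy\le Ku^{\frac{d-1}2}e^{K|x|+Ku}.
\end{equation}
Indicators of half-spaces are examples. The class $\mathcal B(\alpha)$, $0<\alpha\le1$, consists of the sums of an $\alpha$-H\"older map and a map with components in $\mathcal A$.

\begin{proposition}\label{prop:B}
If $b\in\mathcal B(\alpha)$ is of linear growth, then $b\in\mathcal R(2,s,s/2)$ with $s=\alpha\wedge\frac12$.
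\end{proposition}

\subsection{Weak approximation of stochastic differential equations}

\begin{theorem}\label{main}
Let $b\in\mathcal R(p,s,\beta)$ and $r\ge p/(p-1)$. Then for all $h\in(0,1]$ and all nonempty $S\subset[0,T]$,
\[
\Err_r(h,S)\le C\,h^{s/2}\Big(\int_{S^h}t^{-2\beta}\,dt\Big)^{1/2}.
\]
The constant does not depend on $h$ or $S$. It depends on $b$ only through $K$ and the constants in \eqref{class}.
\end{theorem}

For an $s$-H\"older drift of linear growth and every $r>1$, this gives
\[
\Err_r(h,[0,T])\le Ch^{s/2},\qquad \Err_r(h,S)\le C\sqrt N\,h^{(1+s)/2}\quad\text{if }\#S=N .
\]
In particular, for a merely measurable drift of linear growth, the laws at any $N$ dates are within $C\sqrt{Nh}$ in total variation. For $\beta>0$ and $r\ge p/(p-1)$, the first bound is unchanged, and the second holds for the dates $jT/N$, $1\le j\le N$.

For the whole path, the error can be identified for each individual drift, with no regularity or growth assumption.

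\begin{theorem}\label{exact}
Let $b$ be locally bounded and suppose that \eqref{sde} has a weak solution on $[0,T]$. Put
\[
Q_t=\int_0^t|\sigma^{-1}(b(X_{\eta(u)})-b(X_u))|^2du .
\]
For $r\in(1,\infty]$ with conjugate exponent $p$, there is a constant $C_r$, depending only on $r$, such that
\[
C_r^{-1}\|1\wedge Q_T^{1/2}\|_p\le\Err_r(h,[0,T])\le C_r\|1\wedge Q_T^{1/2}\|_p .
\]
\end{theorem}

\begin{corollary}\label{cor:B}
Let $r\in(1,\infty]$.
\begin{itemize}
\item[(i)] Under the hypotheses of Theorem \ref{exact}, $\Err_r(h,[0,T])\to0$ as $h\to0$.
\item[(ii)] If $b\in\mathcal B(\alpha)$ is of linear growth, then $\Err_r(h,[0,T])\le Ch^{\frac\alpha2\wedge\frac14}$.
\end{itemize}
\end{corollary}

Part (ii) is \cite[Theorem 2.6]{NT} with linear in place of sub-linear growth, and with $r>1$ in place of $r>2$. The next theorem shows that the rates cannot be improved.

\begin{theorem}\label{sharp}
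Let $d=1$, $\sigma=1$, $x_0=0$ and $r\in(1,\infty]$. There is $c>0$ such that the following hold for all small $h$.
\begin{itemize}
\item[(i)] Let $s\in[0,1]$ and $b(x)=h^{s/2}\cos(x/\sqrt h+\pi/4)$, so that $|b|\le1$ and $|b(x)-b(y)|\le2|x-y|^s$. For every set $S$ of $N\ge1$ grid points in $(0,T]$,
\[
\Err_r(h,S)\ge c\sqrt N\,h^{(1+s)/2}.
\]
\item[(ii)] For $b=\1_{(0,\infty)}$ we have $\Err_r(h,[0,T])\ge ch^{1/4}$. For the $\alpha$-H\"older function $b(x)=\sum_{j\ge0}2^{-j\alpha}\cos(2^jx)$, $0<\alpha<1$, we have $\Err_r(h,[0,T])\ge ch^{\alpha/2}$.
\end{itemize}
\end{theorem}

Part (i) shows that Theorem \ref{main} is optimal over H\"older balls, for every set of grid dates. The drifts in (ii) do not depend on $h$, and they show that $\frac\alpha2\wedge\frac14$ is the exact order in $\mathcal B(\alpha)$ for each $\alpha$.

\begin{remark}
The comparison of Duhamel formulas used for Theorem \ref{main} follows \cite{BJ,FM}. The factor $\sqrt N$ is what the additivity of squared Hellinger distances suggests. To obtain it without loss, we estimate the ratio of the transition densities, which requires Gaussian bounds with nearly exact variance. The proof of Theorem \ref{exact} is a stopping argument in the spirit of the bounds of Kabanov, Liptser and Shiryaev \cite{KLS} for the variation distance. Its upper bound for bounded $f$ is essentially classical.
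\end{remark}

\subsection{Weak approximation of exit and maximum functionals}

Many functionals depend on the whole path but can be evaluated by inspecting a few well chosen cells. Let $h=T/n$. An \emph{inspection rule} consists of indices $k_1,\dots,k_n\in\{0,\dots,n-1\}$ and a number $N\in\{1,\dots,n\}$, all depending on the path $w$. With
\[
\mathcal H_i=\sigma\big(k_j,\ w|_{I_{k_j}}:\ j\le i\big),
\]
we require that $k_{i+1}$ is $\mathcal H_i$-measurable and that $N$ is an $(\mathcal H_i)$-stopping time. The rule \emph{computes} $f$ if $f$ is $\mathcal H_N$-measurable.

\begin{theorem}\label{adaptive}
Let $b$ be of linear growth and $s$-H\"older continuous, $0\le s\le1$, with no condition if $s=0$. For each $\kappa<(1+s)/2$ there is $C$ such that, for every $n$, every rule and every $f$ that it computes,
\[
|\bE[f(X)]-\bE[f(X^h)]|\le C\|f\|_{2,h}\,(\bE[N(X)])^{1/2}\,h^\kappa .
\]
\end{theorem}

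Let $D\ni x_0$ be open. Assume that for some $c_D\in(0,1)$,
\begin{equation}\label{cork}
B(z,\rho)\setminus D\ \text{ contains a ball of radius $c_D\rho$, for all }z\in\partial D,\ 0<\rho\le c_D .
\end{equation}
This holds for convex domains and for Lipschitz domains with compact boundary. For a path $w$, let $\tau_D$ be the first time and $\tau_D^h$ the first grid time at which $w$ is outside $D$, both truncated at $T$. Let $\vartheta$ and $\vartheta^h$ be the first maximisers of $|w|$ on $[0,T]$ and on the grid. Put
\[
\Pi_h(w)=\big((t,w_t):\ t=\tau_D,\tau_D^h,\vartheta,\vartheta^h,T\big).
\]

\begin{corollary}\label{cor:exit}
Let $b$ and $\kappa$ be as in Theorem \ref{adaptive}, and assume \eqref{cork}. Then for every bounded Borel function $F$,
\[
|\bE[F(\Pi_h(X))]-\bE[F(\Pi_h(X^h))]|\le C\|F\|_\infty h^\kappa .
\]
\end{corollary}

\begin{remark}
In \cite[Corollary 2.11]{NT}, the discretely killed scheme is compared with the continuously killed diffusion, and the order is at most $1/4$. There $D$ is smooth with compact boundary, the payoff is bounded and supported away from $\partial D$, and $b$ grows sub-linearly. The term $E_2$ in that proof, which is the effect of monitoring $X$ only on the grid, is $O(h^\kappa)$ for all $\kappa<1/2$, and its estimate uses no regularity of $b$. Together with Corollary \ref{cor:exit}, this gives every order below $1/2$ in that setting, for any Borel drift of sub-linear growth. For smooth coefficients the exact order is $1/2$ \cite{Go}.

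By Theorem \ref{sharp}(i), the threshold $(1+s)/2$ in Theorem \ref{adaptive} and Corollary \ref{cor:exit} is optimal over H\"older balls. We do not prove that it is attained.
\end{remark}

\section{Proofs}\label{sec:proofs}

Constants $C,c>0$ may change from line to line and never depend on $h$. Replacing $X$ by $\sigma^{-1}X$, we assume $\sigma=I$, except in Section \ref{sec:exit}. This preserves the hypotheses; for $\mathcal A$ see \cite[Proposition 2.1]{NT}. We write $\Delta_t=b(X_{\eta(t)})-b(X_t)$. Under linear growth we consider both processes on $[0,T+1]$. Gronwall's lemma then gives $\|X\|_\infty+\|X^h\|_\infty\le C(1+\|W\|_\infty)$, so
\begin{equation}\label{tails}
\bE\big[e^{c\|X\|_\infty^2}\big]+\bE\big[e^{c\|X^h\|_\infty^2}\big]\le C .
\end{equation}

\subsection{Change of measures}

If $b$ is locally bounded, both drifts are square integrable along every continuous path. Hence $P$ and $P^h$ are equivalent to the Wiener measure \cite[Chapter 7]{LS}. The density process of $P^h$ with respect to $P$, evaluated at $X$, is
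\begin{equation}\label{girsanov}
\exp\Big(\int_0^t\Delta_u\cdot dW_u-\tfrac12Q_t\Big).
\end{equation}
By duality, $\Err_r(h,S)$ is the $L^p(P+P^h)$ norm of $d(P-P^h)/d(P+P^h)$ on $\mathcal F_S$, where $1/p+1/r=1$. H\"older's inequality therefore gives
\begin{equation}\label{interp}
\Err_r\le2\Err_{r'}\quad(r\ge r'),\qquad \Err_2^3\le\Err_\infty\,\Err_{4/3}^2 .
\end{equation}

The next lemma avoids all higher moments of the density.

\begin{lemma}\label{stop}
Consider a filtration on path space with finite horizon, in discrete or continuous time. Suppose that the density process $L$ of $P^h$ with respect to $P$ is c\`adl\`ag and starts at $1$. Let $\zeta$ be the first time at which $|L-1|\ge1/2$, or the final time if there is none. If $f$ is measurable at the final time and $1/p+1/r=1$, then
\[
|\bE[f(X)]-\bE[f(X^h)]|\le C_p\|L_\zeta-1\|_p\|f\|_{r,h}.
\]
\end{lemma}

\begin{proof}
Let $A=\{|L_\zeta-1|\ge1/2\}$. Outside $A$ the final density is $L_\zeta$, so $f\1_{A^c}$ contributes at most $\|L_\zeta-1\|_p\|f\|_{r,h}$. The event $A$ is known at time $\zeta$, and $1+L_\zeta\le5|L_\zeta-1|\le5\cdot2^{p-1}|L_\zeta-1|^p$ on $A$. Thus
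\[
(P+P^h)(A)=\bE[(1+L_\zeta)\1_A]\le5\cdot2^{p-1}\|L_\zeta-1\|_p^p .
\]
H\"older's inequality now bounds the contribution of $f\1_A$.
\end{proof}

\subsection{Some auxiliary estimates}

In this subsection $b$ is of linear growth. Let $g_t(x,y)$, $\mu_t(x,y)$ and $\nu_t(x,y)$ be the transition densities of $W$, $X$ and $X^h$, the last one for $t\in h\bN$. Juxtaposition denotes composition of kernels, and $g_0,\mu_0,\nu_0$ are the identity. For $\eps>0$ put
\[
\Psi_t(x,y)=|x|^2+|y-x|^2/t,\qquad \bar g_t=g_te^{\eps\Psi_t}\quad\text{(pointwise product)}.
\]
For $t\le1$ and fixed $m,i,j$,
\begin{equation}\label{deriv}
(1+|x|+|y|)^m|\partial_t^i\nabla_x^jg_t(x,y)|\le Ct^{-i-j/2}\bar g_t(x,y).
\end{equation}
For a standard Brownian bridge $\omega$ on $[0,1]$, let
\[
U=1+\|\omega\|_\infty+\int_0^1\frac{|\omega_v|}{1-v}\,dv .
\]
Minkowski's inequality gives $\|U\|_q\le C\sqrt q$, so $\bE[e^{cU^2}]<\infty$.

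\begin{lemma}\label{dens}
For every $\eps>0$ there is $\delta_0\in(0,1]$ such that
\begin{equation}\label{twosided}
C^{-1}g_te^{-\eps\Psi_t}\le\mu_t,\nu_t\le C\bar g_t,\qquad t\le\delta_0 .
\end{equation}
Moreover, there is $c_0\ge2$ such that $\mu_t(x_0,y)\le Cg_{c_0t}(x_0,y)$ for $t\le T+1$.
\end{lemma}

\begin{proof}
Let $Y=x+W$, and let $\theta_u$ be $b(Y_u)$ or $b(Y_{\eta(u)})$. The ratio $\mu_t/g_t$, respectively $\nu_t/g_t$, equals $\bE[Z\,|\,Y_t=y]$, where $Z=\exp(\int_0^t\theta\cdot dW-\frac12\int_0^t|\theta|^2du)$. Given $Y_t=y$,
\[
Y_u=x+\tfrac ut(y-x)+\sqrt t\,\omega_{u/t},\qquad dW_u=d\tilde W_u+\frac{y-Y_u}{t-u}du,
\]
with a Brownian motion $\tilde W$. For $t\le1$ we have $|\theta|\le C(\Psi_t^{1/2}+U)$ and $\int_0^t\frac{|y-Y_u|}{t-u}du\le\sqrt t\,(\Psi_t^{1/2}+U)$. Hence
\[
\Big|\int_0^t\theta_u\cdot\frac{y-Y_u}{t-u}du\Big|+\frac12\int_0^t|\theta_u|^2du\le J:=C\sqrt t\,(\Psi_t+U^2).
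\]
By Jensen's inequality the ratio is at least $e^{-\bE J}$. The variable $\exp(2\int\theta\cdot d\tilde W-2\int|\theta|^2)$ has mean at most one, so by Cauchy--Schwarz the ratio is at most $(\bE e^{2J})^{1/2}$. This proves \eqref{twosided}.

For the last claim take $\eps\le\frac14\wedge\frac c2$, with $c$ from \eqref{tails}. The case $t\le\delta_0$ follows from \eqref{twosided}. For $t>\delta_0$, with $V=X_{t-\delta_0}$,
\[
\mu_t(x_0,y)=\bE[\mu_{\delta_0}(V,y)]\le C\,\bE\big[e^{c|V|^2/2-|y-V|^2/(4\delta_0)}\big]\le Ce^{-c'|y|^2}.\qedhere
\]
\end{proof}

For the rest of this subsection, let $b\in\mathcal R(p,s,\beta)$. Fix $\eps$ such that $11p\eps\le1/(8c_0(T+1))$, and a corresponding $\delta_0$. For $a\ge0$ and $0<\delta\le\delta_0$ with $a+\delta\le T+1$, define a norm on kernels by
\[
\|k\|_*^p=\bE\int\Big|\frac{k(X_a,y)}{g_\delta(X_a,y)}\Big|^pe^{2p\eps\Psi_\delta(X_a,y)}g_\delta(X_a,y)\,dy .
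\]

\begin{lemma}\label{chain}
Let $0=u_0<\dots<u_l=\delta$ with $l\le4$, and let
\[
k(z_0,z_l)=\int\Theta(z_0,\dots,z_l)\prod_{i=1}^l\bar g_{u_i-u_{i-1}}(z_{i-1},z_i)\,dz_1\cdots dz_{l-1}.
\]
If $\Theta=1$, then $\|k\|_*\le C$. If $\Theta=|b(z_j)-b(z_i)|$ with $i<j$, then $\|k\|_*\le C(u_j-u_i)^{s/2}(a+u_j)^{-\beta}$.
\end{lemma}

\begin{proof}
Put $\Sigma=|z_0|^2+\sum_i|z_i-z_{i-1}|^2/(u_i-u_{i-1})$. By Cauchy--Schwarz, $\Psi_\delta(z_0,z_l)\le\Sigma$ and $|z_i|^2\le2\Sigma$. Hence $\prod\bar g\le e^{9\eps\Sigma}\prod g$. Jensen's inequality for the probability density $\prod g/g_\delta$ gives
\[
\|k\|_*^p\le\int\pr(X_a\in dz_0)\int\Theta^pe^{11p\eps\Sigma}\prod_{i=1}^lg_{u_i-u_{i-1}}(z_{i-1},z_i)\,dz_1\cdots dz_l .
\]
By Lemma \ref{dens} and the choice of $\eps$, the measure integrating $\Theta^p$ is at most $C$ times the law of $(x_0+W_{2c_0(a+u_i)})_{0\le i\le l}$. Now apply \eqref{class}.
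\end{proof}

Taking $l=1$, $a=\eta(t)$ and $\delta=t-\eta(t)$, and using \eqref{twosided}, we get for $h\le\delta_0$
\begin{equation}\label{Delta}
\|\Delta_t\|_p\le Ch^{s/2}t^{-\beta}.
\end{equation}

Next, define
\begin{gather*}
B_t(w,y)=b(w)\cdot\nabla_wg_t(w,y),\qquad B^{(2)}_t(w,y)=b(w)^{\otimes2}:\nabla_w^2g_t(w,y),\\
D_t(w,y)=g_t(w+hb(w),y)-g_t(w,y),\qquad V_t=\sum_{l\ge1}\ \sum_{\substack{t_1+\dots+t_l=t\\ t_i\in h\bN}}D_{t_1}\cdots D_{t_l}.
\end{gather*}

\begin{lemma}\label{volterra}
After decreasing $\delta_0$, for all $t\in h\bN$ with $t\le\delta_0$,
\[
\big|D_t-hB_t-\tfrac{h^2}2B^{(2)}_t\big|\le Ch^3t^{-3/2}\bar g_t,\qquad |V_t|\le Cht^{-1/2}\bar g_t .
\]
\end{lemma}

\begin{proof}
Put $c_1=1+\eps/2$, so that $g_{c_1t}\le g_te^{\eps\Psi_t/4}$. For $t\ge h$ and $|v|\le h|b(w)|$ we have $|v|^2/t\le Ch(1+|w|)^2$. Therefore
\[
|\nabla^jg_t(w+v,y)|\le Ct^{-j/2}e^{Ch(1+|w|)^2}g_{c_1t}(w,y).
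\]
Taylor's formula gives the first claim, and also
\[
|D_t(w,y)|\le Cht^{-1/2}(1+|w|)e^{Ch(1+|w|)^2}g_{c_1t}(w,y).
\]
A product of the kernels $g_{c_1t_i}$ is $g_{c_1t}(w,y)$ times the joint density of a Brownian bridge from $w$ to $y$. One plus the supremum norm of this bridge is at most $\Lambda=|w|+|y-w|+\sqrt{c_1}\,U$. Since $lh\le t$,
\[
|D_{t_1}\cdots D_{t_l}|\le(Ch)^l\prod_it_i^{-1/2}\;g_{c_1t}\;\bE\big[\Lambda^le^{Ct\Lambda^2}\big].
\]
At least one $t_i$ is $\ge t/l$. Comparing the sum over the others with a Dirichlet integral gives
\[
h^l\sum_{t_1+\dots+t_l=t}\ \prod_it_i^{-1/2}\le ht^{-1/2}\,\frac{l^{3/2}(\pi t)^{(l-1)/2}}{\Gamma((l+1)/2)} .
\]
Summing over $l$ yields $|V_t|\le Cht^{-1/2}g_{c_1t}\,\bE[\Lambda e^{Ct\Lambda^2}]$. As $\Lambda^2\le C(\Psi_t+U^2)$, the expectation is at most $Ce^{\eps\Psi_t/2}$ for small $t$.
\end{proof}

Let $\tau\in h\bN$ and $0\le u<\tau$. Let $\bar u$ be the first grid point strictly after $u$, and put
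\[
\ell(t)=(t-u)\wedge(\tau-t),\qquad \mathcal Q_u[H]=h\sum_{t\in h\bN,\ u<t<\tau}H(t)-\int_u^\tau H(t)\,dt .
\]

\begin{lemma}\label{quad}
Let $H(t)$, $u<t<\tau$, be kernels that are pointwise $C^2$ in $t$. Let $\|\cdot\|$ be a weighted $L^p$ norm and $\gamma\in[-1/2,0]$. If $\|\partial_t^iH(t)\|\le A\,\ell(t)^{\gamma-i}$ for $i=0,2$, then
\[
\|\mathcal Q_u[H]\|\le CA\big(h^{1+\gamma}+h(\bar u-u)^\gamma\1_{\{\bar u<\tau\}}\big).
\]
\end{lemma}

\begin{proof}
The node $\bar u$, when present, contributes at most $Ah(\bar u-u)^\gamma$. If $\tau\le\bar u+h$, there is no other node and the integral is $O(Ah^{1+\gamma})$. Otherwise $\ell\ge h$ on $[\bar u+h,\tau-h]$, and the trapezoidal rule on this interval has error at most $h^2\int\|\partial_t^2H\|\le CAh^{1+\gamma}$. What remains is two half-weighted end nodes and the integrals over $(u,\bar u+h)$ and $(\tau-h,\tau)$. Each is $O(Ah^{1+\gamma})$.
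\end{proof}

The following proposition is the key estimate. Its bound does not grow with the number $\delta/h$ of unobserved steps.

\begin{proposition}\label{gap}
Let $a\ge0$ and $0<\delta\le\delta_0$ be grid points with $a+\delta\le T+1$, and let $\xi=(\nu_\delta/\mu_\delta)(X_a,X_{a+\delta})$. Then
\[
\|\xi-1\|_p+\|\xi^{-1}-1\|_p\le Ch^{(1+s)/2}(a+\delta)^{-\beta}.
\]
\end{proposition}

\begin{proof}
Put $e_t=\nu_t-\mu_t$. By \eqref{twosided}, the left side is at most $C\|e_\delta\|_*$. All sums over time below run over grid points.

\emph{Step 1: reduction to a local error.} It\^o's formula and a telescoping sum give
\begin{equation}\label{duhamel}
\mu_\tau=g_\tau+\int_0^\tau\mu_uB_{\tau-u}\,du,\qquad \nu_\tau=g_\tau+\sum_{0\le t<\tau}\nu_tD_{\tau-t}.
\end{equation}
Hence $e_\tau=R_\tau+\sum_{0<t<\tau}e_tD_{\tau-t}$, where
\[
R_\tau=\sum_{0\le t<\tau}\mu_tD_{\tau-t}-\int_0^\tau\mu_tB_{\tau-t}\,dt .
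\]
Iterating, we obtain $e_\delta=R_\delta+\sum_{0<\tau<\delta}R_\tau V_{\delta-\tau}$.

Fix a grid point $\tau\in(0,\delta]$. Put $\|k\|=\big\|\,|k|\,\bar g_{\delta-\tau}\big\|_*$, omitting the last kernel if $\tau=\delta$. Put also $M=(a+\tau)^{-\beta}$, and note that $M\ge c$. We shall prove
\begin{equation}\label{R}
\|R_\tau\|\le CMh^{(1+s)/2}.
\end{equation}
This suffices. Indeed $(a+\tau)^{-\beta}\le(a+\delta)^{-\beta}(\delta/\tau)^{1/2}$, so Lemma \ref{volterra} then gives
\[
\|e_\delta\|_*\le Ch^{(1+s)/2}(a+\delta)^{-\beta}\Big(1+h\sum_{0<\tau<\delta}\frac{\delta^{1/2}}{\tau^{1/2}(\delta-\tau)^{1/2}}\Big),
\]
and the last factor is bounded.

Each norm below is estimated by \eqref{deriv}, \eqref{twosided} and Lemma \ref{chain}. By that lemma, an increment of $b$ between times $u<t\le\tau$ contributes the factor
\begin{equation}\label{m}
m(u,t):=CM(t-u)^{s/2}(\tau/t)^{1/2}.
\end{equation}

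\emph{Step 2: decomposition.} Put $\Phi(u)=\mu_uB^{(2)}_{\tau-u}$ and
\[
H_0(t)=g_tB_{\tau-t}-B_\tau,\qquad H_u(t)=\mu_uB_{t-u}B_{\tau-t}-\Phi(u)\quad(0<u<t<\tau).
\]
By \eqref{duhamel},
\[
\mu_tB_{\tau-t}=B_\tau+H_0(t)+\int_0^t(\Phi(u)+H_u(t))\,du,\qquad H_0(0)=0 .
\]
The Riemann sum of the constant $B_\tau$ is exact, and $\mathcal Q_u[1]=-(\bar u-u)$. Expanding $D$ by Lemma \ref{volterra}, we obtain
\begin{equation}\label{decomp}
R_\tau=\mathcal Q_0[H_0]+\int_0^\tau\mathcal Q_u[H_u]\,du-\int_0^\tau(\bar u-u)\Phi(u)\,du+\frac{h^2}2\sum_{0\le t<\tau}\Phi(t)+R',
\end{equation}
where $\|R'\|\le C\sum_{0\le t<\tau}h^3(\tau-t)^{-3/2}\le Ch^{3/2}$.

\emph{Step 3: the quadrature terms.} By the semigroup property,
\begin{align*}
H_0(t)(x,y)&=\int g_t(x,z)\,(b(z)-b(x))\cdot\nabla_zg_{\tau-t}(z,y)\,dz,\\
H_u(t)(x,y)&=\iint\mu_u(x,w)B_{t-u}(w,z)\,(b(z)-b(w))\cdot\nabla_zg_{\tau-t}(z,y)\,dz\,dw .
\end{align*}
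Let $\gamma=(s-1)/2$, $A_0=M$, and $A_u=M\tau^{1/2}u^{-1/2}(\tau-u)^{-1/2}$ for $u>0$. We claim that
\begin{equation}\label{H}
\|\partial_t^iH_u(t)\|\le CA_u\,\ell(t)^{\gamma-i},\qquad i=0,2 .
\end{equation}
Put $j=0$ and $w=x$ if $u=0$, and put $j=1$ otherwise. Each time derivative costs a factor $C/\ell(t)$.

If $t-u\le\tau-t$, the norm is at most $C\ell^{-i}(t-u)^{-j/2}(\tau-t)^{-1/2}m(u,t)$. Here $\ell=t-u$ and $\tau-t\ge(\tau-u)/2$. This gives \eqref{H}, where for $u>0$ we use $\tau/t\le\tau/u$.

If $t-u>\tau-t$, write $b(z)-b(w)=(b(z)-b(y))+(b(y)-b(w))$. The first part has norm at most $C\ell^{-i-1/2}(\tau-u)^{-j/2}m(t,\tau)$. In the second part the integral in $z$ can be carried out, and the result does not depend on $t$. Its norm is at most
\[
C(\tau-u)^{-(1+j)/2}m(u,\tau)\le CM(\tau-u)^{-j/2}\ell^\gamma,
\]
because $\gamma\le0$. This proves \eqref{H}.

Lemma \ref{quad} now gives $\|\mathcal Q_0[H_0]\|\le CMh^{1+\gamma}$. Also $\int_0^\tau A_u\,du=\pi M\tau^{1/2}$. With $n_\tau=\tau/h$, summing over cells gives
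\[
\int_0^{\tau-h}\frac{(\bar u-u)^\gamma\,du}{u^{1/2}(\tau-u)^{1/2}}\le Ch^\gamma\sum_{k=1}^{n_\tau-1}k^{-1/2}(n_\tau-k)^{-1/2}\le Ch^\gamma .
\]
Hence the second term of \eqref{decomp} is also at most $CMh^{1+\gamma}=CMh^{(1+s)/2}$.

\emph{Step 4: the terms containing $\Phi$.} We have $\|\Phi(u)\|\le C/(\tau-u)$ and $\bar u-u\le h\wedge(\tau-u)$. So both terms are at most $Ch\log(e/h)$, which is enough when $s<1$. If $s=1$, write
\begin{align*}
\Phi(u)(x,y)={}&\int\mu_u(x,w)\big(b(w)^{\otimes2}-b(y)^{\otimes2}\big):\nabla^2g_{\tau-u}(w,y)\,dw\\
&+b(y)^{\otimes2}:\nabla_y^2(\mu_ug_{\tau-u})(x,y).
\end{align*}
The first line has norm at most $C(\tau-u)^{-1}m(u,\tau)\le CM(\tau-u)^{-1/2}$. By \eqref{duhamel}, $\mu_ug_{\tau-u}=g_\tau+\int_0^u\mu_vB_{\tau-v}\,dv$. So the second line has norm at most
\[
C\tau^{-1}+C\int_0^u(\tau-v)^{-3/2}dv\le C\tau^{-1}+C(\tau-u)^{-1/2}.
\]
Both terms of \eqref{decomp} containing $\Phi$ are therefore at most $CMh$. This proves \eqref{R}.
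\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{interp} we may take $r=p/(p-1)$. The set $S^h$ contains an interval of length $h$ in $(0,T+1]$, so $I:=\int_{S^h}t^{-2\beta}dt\ge ch$. We may therefore assume $h\le\delta_0/2$.

Call a cell \emph{observed} if it meets $S$. Up to the end of the last observed cell, the remaining time consists of intervals with grid endpoints. Cut those longer than $\delta_0$, at grid points, into pieces with lengths in $[\delta_0/4,\delta_0]$. Call the resulting intervals $[a_j,a_j+\delta_j]$ \emph{gaps}, and let $\xi_j$ be the corresponding variables of Proposition \ref{gap}.

Consider the filtration that reveals, in chronological order, the path on the observed cells and at the endpoints of the gaps. Its final $\sigma$-field contains $\mathcal F_S$. Both processes are Markov at grid times. By \eqref{girsanov}, the density process is therefore
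\begin{equation}\label{product}
L_t=\exp\Big(\int_{O\cap[0,t]}\Delta_u\cdot dW_u-\frac12\int_{O\cap[0,t]}|\Delta_u|^2du\Big)\prod_{a_j+\delta_j\le t}\xi_j,
\end{equation}
where $O$ is the union of the observed cells. Up to time $\zeta$ we have $L_{t-}\le3/2$, so
\[
[L]_\zeta\le\frac94\Big(\int_O|\Delta_u|^2du+\sum_j(\xi_j-1)^2\Big).
\]
Apply the Burkholder--Davis--Gundy inequality and Minkowski's inequality in $L^{p/2}$. By \eqref{Delta} and Proposition \ref{gap},
\[
\|L_\zeta-1\|_p^2\le Ch^s\Big(\int_Ot^{-2\beta}dt+\sum_jh\,(a_j+\delta_j)^{-2\beta}\Big).
\]
The integral is at most $I$. The number of gaps of length at least $\delta_0/4$ is bounded, and each contributes at most $Ch\le CI$ to the sum. Every other gap ends where an observed cell $I_k$, $k\ge1$, begins, and it contributes $h(kh)^{-2\beta}\le2\int_{I_k}t^{-2\beta}dt$. Thus $\|L_\zeta-1\|_p^2\le Ch^sI$, and Lemma \ref{stop} completes the proof.\qed

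\subsection{Proof of Theorem \ref{exact}}

Let $L$ be the continuous martingale \eqref{girsanov}. The functional $f=\operatorname{sgn}(L_\zeta-1)|L_\zeta-1|^{p-1}$ is known at time $\zeta$, so its weak error is $\|L_\zeta-1\|_p^p$. Since $L_\zeta\le3/2$, we have $\|f\|_{r,h}\le3\|L_\zeta-1\|_p^{p-1}$. Together with Lemma \ref{stop}, this shows that $\Err_r(h,[0,T])$ is comparable to $\|L_\zeta-1\|_p$.

On $[0,\zeta]$ we have $1/2\le L\le3/2$. By the Burkholder--Davis--Gundy inequality, $\|L_{\zeta\wedge\rho}-1\|_p$ is comparable to $\|Q_{\zeta\wedge\rho}^{1/2}\|_p$ for every stopping time $\rho$. Take $\rho=T$. The inequality
\[
1\wedge Q_T^{1/2}\le Q_\zeta^{1/2}+\1_{\{\zeta<T\}}\le Q_\zeta^{1/2}+2|L_\zeta-1|
\]
then gives the lower bound. Next take $\rho=T\wedge\inf\{t:Q_t\ge1\}$. The inequality
\[
|L_\zeta-1|\le|L_{\zeta\wedge\rho}-1|+\1_{\{Q_T\ge1\}}
\]
gives the upper bound, because both $Q_\rho^{1/2}$ and $\1_{\{Q_T\ge1\}}$ are at most $1\wedge Q_T^{1/2}$.\qed

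\subsection{Proof of Proposition \ref{prop:B} and Corollary \ref{cor:B}}

Let $b\in\mathcal B(\alpha)$ and $s=\alpha\wedge\frac12$. We first show that for every $T'$,
\begin{equation}\label{Bx}
\bE|b(x+W_t)-b(x+W_u)|^2\le Ce^{C|x|}\Big(\frac{t-u}t\Big)^s,\qquad 0\le u<t\le T' .
\end{equation}
The argument is that of \cite[Lemma 3.4]{NT}, keeping track of $x$. The bound is clear for the H\"older part. For $u<t/2$ it follows from the exponential growth bound. For $\phi\in\mathcal A$ and $u\ge t/2$, use \eqref{A} and $e^{K|y|}g_u(0,y)\le Cg_{2u}(0,y)$ to get
\begin{align*}
\bE|\phi_n(x+W_u+z)-\phi_n(x+W_u)|^2&\le Ce^{K(|x|+|z|)}|z|\int_0^1\!\!\int|\nabla\phi_n(x+\theta z+y)|g_{2u}(0,y)\,dy\,d\theta\\
&\le Ce^{2K(|x|+|z|)}|z|u^{-1/2}.
\end{align*}
Let $n\to\infty$ and integrate against the law of $z=W_t-W_u$. This proves \eqref{Bx}, and with it Proposition \ref{prop:B}.

For Corollary \ref{cor:B}(i), it suffices to show that $Q_T\to0$ in probability. By absolute continuity we may replace $X$ by $x_0+W$. By localisation we may assume that $b$ is bounded with compact support. For each $t>0$, continuity of translations in $L^2(\br^d)$ then gives $\bE|\Delta_t|^2\to0$, and dominated convergence applies.

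For (ii), let $p$ be conjugate to $r$. By \eqref{tails}, we can choose $\eps\le1/20$ so small that $Y_0=\exp(6\eps\|X\|_\infty^2)\in L^p$. Take $\delta_0$ from Lemma \ref{dens}; we may assume $h\le\delta_0/2$. For a grid point $v$ and $0<t\le\delta_0$, the Markov property, \eqref{twosided} and \eqref{Bx} give
\[
\bE[|\Delta_{v+t}|^2\,|\,\mathcal F_v]\le Ce^{6\eps|X_v|^2}(h/t)^s .
\]
This is integrable in $t$, since $s\le1/2$. Moreover, each cell contributes at most $ChY_0$ to $Q$.

We use Garsia's lemma \cite[VI.99]{DM}: if $(A_k)_{0\le k\le m}$ is adapted and nondecreasing, $A_0=0$, and $\bE[A_m-A_{k-1}|\mathcal F_k]\le\bE[Y|\mathcal F_k]$ for $1\le k\le m$, then $\|A_m\|_p\le p\|Y\|_p$. Cover $[0,T]$ by a bounded number of intervals with grid endpoints and length at most $\delta_0$. On each of them, the lemma applies to the increments of $Q$ along the grid, with $Y=Ch^sY_0$. Hence $\|Q_T\|_p\le Ch^s$, and Theorem \ref{exact} gives the result.\qed

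\subsection{Proof of Theorem \ref{sharp}}

In each case we prove the lower bound for $r=2$. The matching upper bound for $r=4/3$ holds by Theorem \ref{main} with $p=4$, or by Corollary \ref{cor:B} for the indicator. By \eqref{interp}, the lower bound then holds for $r=\infty$, and hence for all $r$.

(i) Put $\varrho=h^{(1+s)/2}$ and $Y_t=X_{ht}/\sqrt h+\pi/4$. Then $dY=\varrho\cos Y\,dt+d\tilde W$ for a Brownian motion $\tilde W$, and $X^h$ becomes the Euler scheme for $Y$ with step one. Start from an arbitrary point $y$, and let $m_t=\bE\sin Y_t$ and $n_t=\bE\cos2Y_t$. For the diffusion,
\[
m'=-\tfrac12m+\tfrac\varrho2(1+n),\qquad n'=-2n+O(\varrho).
\]
For the scheme,
\[
m_{k+1}=e^{-1/2}\big(m_k+\tfrac\varrho2(1+n_k)+O(\varrho^2)\big),\qquad n_{k+1}=e^{-2}n_k+O(\varrho).
\]
Solving these relations gives, uniformly in $k\in\bN$ and $y$,
\begin{equation}\label{sin}
m_k=e^{-k/2}\sin y+c_*\varrho(1-e^{-k/2})+O\big(\varrho e^{-k/2}|\cos2y|+\varrho^2\big).
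\end{equation}
Here $c_*=1$ for the diffusion, and $c_*=1/(2(\sqrt e-1))<1$ for the scheme.

Take $f=\sum_{kh\in S}\sin Y_k$. Since $\cos2Y_0=0$, \eqref{sin} shows that the weak error of $f$ is at least $c\varrho N$ for small $h$. Under either law, the Markov property and two applications of \eqref{sin} give
\[
|\bE[\sin Y_k\sin Y_l]|\le C\big(e^{-(l-k)/2}+\varrho e^{-k/2}+\varrho^2\big),\qquad k\le l .
\]
As $\varrho^2N\le T$, it follows that $\|f\|_{2,h}^2\le CN$. Hence $\Err_2(h,S)\ge c\varrho\sqrt N$.

(ii) Both drifts are bounded, so $Q_T\le C$, and Theorem \ref{exact} gives $\Err_2^2\ge c\,\bE Q_T$. Apply \eqref{twosided} with $\eps=1/4$ and $\delta_0\le T$. For $\eta(t)\in[\delta_0/2,\delta_0]$ it yields
\[
\bE|\Delta_t|^2\ge c\int_{|z|\le1}g_{(t-\eta(t))/2}(0,z)\int_{-\pi}^{\pi}|b(y+z)-b(y)|^2\,dy\,dz .
\]
For the indicator, the inner integral equals $|z|$. For the series, Parseval's identity shows that it equals $4\pi\sum_j4^{-j\alpha}\sin^2(2^{j-1}z)$. This is at least $c|z|^{2\alpha}$, by the term with $1\le2^j|z|<2$. Thus $\bE Q_T\ge ch^{1/2}$ and $\bE Q_T\ge ch^\alpha$, respectively.\qed

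\subsection{Proof of Theorem \ref{adaptive}}

Fix $p>8$ and take $\delta_0$ as in Proposition \ref{gap}, with $\beta=0$. We may assume that $h$ is small. Call the variables $\xi$ of that proposition \emph{gap factors}. Call
\[
\xi=\exp\Big(\int_{I_k}\Delta\cdot dW-\frac12\int_{I_k}|\Delta|^2du\Big)
\]
a \emph{cell factor}. For a cell factor, \eqref{tails} and $|\Delta|\le C(1+\|X\|_\infty)$ give $\|\xi^{\pm1}\|_{2p}\le C$ for small $h$. Also $\|\log\xi\|_{2p}\le Ch^{(1+s)/2}$, by \eqref{Delta} with larger exponents and the Burkholder--Davis--Gundy inequality. Since $|\xi^{\pm1}-1|\le(1+\xi^{\pm1})|\log\xi|$, factors of both kinds satisfy $\|\xi^{\pm1}-1\|_p\le Ch^{(1+s)/2}$. There are at most $2n^2$ factors. The maximum $\Xi$ of all the variables $|\xi^{\pm1}-1|$ therefore satisfies
\[
\|\Xi\|_p\le Cn^{2/p}h^{(1+s)/2}\le C .
\]

Choose a bounded number of grid points, including $0$ and $T$, with spacing at most $\delta_0$. Reveal the path at these points one by one from left to right, and then run the rule until time $N$. This takes at most $N+C\le CN$ steps.

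For a deterministic family of cells and points, the density is a product of gap and cell factors, as in \eqref{product}. The event that the rule selects a given sequence of cells is determined by the path on those cells. So the density $L_i$ after $i$ steps is the same product, formed over the cells and points actually revealed. A step that changes $L$ either adds one factor or replaces one gap factor by at most three factors. Hence
\[
|L_i/L_{i-1}-1|\le\chi:=(1+\Xi)^4-1,\qquad \|\chi\|_{p/4}\le Cn^{2/p}h^{(1+s)/2}.
\]
Let $q$ be conjugate to $p/8$. Since $1\le N\le n$, we have $\|N\|_q\le n^{8/p}\,\bE N$. By orthogonality of martingale increments,
\[
\|L_\zeta-1\|_2^2\le C\,\bE[N\chi^2]\le C\|N\|_q\|\chi\|_{p/4}^2\le Cn^{12/p}h^{1+s}\,\bE N .
\]
Take $p$ large and apply Lemma \ref{stop} with $r=2$.\qed

\subsection{Proof of Corollary \ref{cor:exit}}\label{sec:exit}

We construct a rule that inspects only a power of $\log(1/h)$ cells. It is modelled on Muller's walk on spheres \cite{Mu}; see \cite{BB} for the analysis of that algorithm.

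Assume that $h$ is small and put $\lambda=A\sqrt{\log(1/h)}$. Let $G$ be the set of paths such that
\[
\|w\|_\infty\le\lambda,\qquad |w_t-w_u|\le\lambda\sqrt{(t-u)\vee h}\quad(0\le u<t\le T).
\]
For $A$ large, \eqref{tails}, Gaussian tail bounds and a union bound over pairs of cells give $P(G^c)+P^h(G^c)\le h^2$.

\emph{Scanning a domain.} Start at $t=0$. At a grid point $t<T$ with $w_t\in D$, let $\rho=\operatorname{dist}(w_t,D^c)$ and
\[
t'=T\wedge\Big(t+h\max\big\{1,\lfloor\rho^2/(4\lambda^2h)\rfloor\big\}\Big).
\]
Inspect the cell $[t'-h,t']$. Stop if $t'=T$ or $w_{t'}\notin D$, and otherwise continue from $t'$.

Let $w\in G$. During a step longer than $h$, the path stays at distance at least $\rho/2>\sqrt h$ from $D^c$. So the scan stops at $\tau_D^h$, and it inspects every cell in $[0,\tau^h_D]$ on which the path comes within $\sqrt h$ of $D^c$. In particular it finds $\tau_D$, $\tau_D^h$ and the positions at these times.

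\emph{Number of steps.} Let $w=X\in G$. Put $\rho_*=c_D/(2K(1+\lambda))$, where we take $K\ge1$. Every step except possibly the last has length at least $h\vee\rho^2/(8\lambda^2)$. Hence there are at most $C\lambda^4$ steps with $\rho>\rho_*/2$.

Put $\rho_j=2^j\sqrt h$. Assign each remaining step to the least $j\ge0$ with $\rho\le\rho_j$. There are at most $C\lambda^2$ such classes, and $\rho_j\le\rho_*$ for each of them. A step of class $j$, unless it is the last step, has length at least $\rho_j^2/(32\lambda^2)$.

Fix $j$. Let $T_1$ be the first grid time at which $X$ is in $D$ and within $\rho_j$ of $D^c$. Let $T_{i+1}$ be the first such grid time not before $T_i+\rho_j^2$. Every step of class $j$ starts in one of the windows $[T_i,T_i+\rho_j^2)$, and each window contains at most $C\lambda^2$ such starting points.

By \eqref{cork}, $D^c$ contains a ball of radius $c_D\rho_j$ whose centre is within $2\rho_j$ of $X_{T_i}$. Given the past, the point
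\[
X_{T_i}+\sigma(W_{T_i+\rho_j^2}-W_{T_i})
\]
lies within $c_D\rho_j/2$ of this centre with probability at least some $c>0$. This $c$ depends only on $c_D$, $\sigma$ and $d$. On $G$, the drift adds at most $K(1+\lambda)\rho_j^2\le c_D\rho_j/2$. So in this event $X$ is outside $D$ at the grid time $T_i+\rho_j^2$, provided that this time is at most $T$. It follows that
\[
\pr\big(X\in G,\ T_{m+1}<\tau_D^h\big)\le(1-c)^m .
\]
Take $m=\lceil\lambda^2\rceil$ and $A$ large. Then, for $X\in G$, the scan has at most $C\lambda^6$ steps, except on an event of probability at most $h^3$.

\emph{The maximum.} The balls $D_a=\{|x|<a\}$ satisfy \eqref{cork} with $c_D=1/2$. For $a>|x_0|$, a scan of $D_a$ decides on $G$ whether $\max_k|w_{kh}|<a$. Use bisection over $a\in\sqrt h\,\bN\cap(0,\lambda+\sqrt h]$. After at most $C\lambda^2$ scans we find the least $a$ with $\max_k|w_{kh}|<a$.

The scan of this $D_a$ runs to time $T$. It inspects every cell on which $|w|$ reaches $a-\sqrt h$, and $\max_k|w_{kh}|\ge a-\sqrt h$. So it finds $\vartheta$, $\vartheta^h$ and the corresponding positions.

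\emph{Conclusion.} Combine the scan of $D$, the bisection and an inspection of the last cell, never inspecting a cell twice. A union bound over the $O(\lambda h^{-1/2})$ possible domains gives $\bE[N(X)]\le C\lambda^8+Cnh^2\le C\lambda^8$. The rule computes a functional that is bounded by $\|F\|_\infty$ and equals $F(\Pi_h)$ on $G$. Apply Theorem \ref{adaptive} with an exponent strictly between $\kappa$ and $(1+s)/2$. The set $G^c$ contributes at most $2\|F\|_\infty h^2$.\qed

\end{document}
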